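\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{New bounds on the Seymour--Jackson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Seymour--Jackson conjecture asserts that the square of an Eulerian oriented graph $D$ has at least twice as many arcs as $D$. It remains open despite the recent proof of the second neighborhood conjecture. We do not settle it, but we prove that $e(D^2)\ge\frac{29}{18}e(D)>1.611\,e(D)$ for every Eulerian oriented graph with at least one arc, and that the factor can be raised to $\frac{12}{7}>1.714$ when $D$ is regular. Both results improve on the published factor $\frac32$ for regular graphs. We also show that the conjecture is equivalent to an inequality for arbitrary oriented graphs.
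\end{abstract}

\section{Introduction}
An \textit{oriented graph} is a finite directed graph with no loops, parallel arcs or cycles of length two. For a vertex $x$, let $N^+(x)$ and $N^-(x)$ be its sets of out-neighbors and in-neighbors, and let $N^{++}(x)$ be the set of vertices at directed distance exactly two from $x$. The sizes of these sets are $d^+(x)$, $d^-(x)$ and $d^{++}(x)$. An oriented graph is \textit{Eulerian} if $d^+(x)=d^-(x)$ for every $x$; it need not be connected. In this case we write $d(x)$ for the common value, and we call the graph \textit{regular} if $d(x)$ does not depend on $x$.

The \textit{square} $D^2$ of an oriented graph $D$ is the digraph on $V(D)$ with an arc from $x$ to each vertex of $N^+(x)\cup N^{++}(x)$. Writing $e(\cdot)$ for the number of arcs, we have
\[
e(D^2)=e(D)+\sum_{x\in V(D)}d^{++}(x).
\]

Seymour's second neighborhood conjecture, that some vertex of every oriented graph satisfies $d^{++}(x)\ge d^+(x)$, was proved in 2026 by OpenAI~\cite{openai}. Further proofs were given by Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{bcct} and by Chang, Feng and Zhao~\cite{cfz}. Transitive tournaments show that the inequality need not hold on average. The following conjecture, attributed to Seymour and/or Jackson in Sullivan's 2006 survey, says that it does when the degrees are balanced.

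\begin{conjecture}[see \cite{sullivan}, Conjecture 6.15]\label{conj}
Every Eulerian oriented graph $D$ satisfies $e(D^2)\ge2e(D)$.
\end{conjecture}

Equality holds for regular tournaments, and for balanced blow-ups and small powers of directed cycles. Conjecture~\ref{conj} is open even for regular graphs, a case singled out by DeVos and Thomass\'e~\cite{dt} and by Pokrovskiy~\cite{pok} in their work on the growth of graph powers. The best published bound that we know of is the following.

\begin{theorem}[\cite{pok}]\label{old}
If all vertices of an oriented graph $D$ have the same out-degree, then $e(D^2)\ge\frac32e(D)$.
\end{theorem}

Theorem~\ref{old} holds because each vertex satisfies $d^{++}(x)\ge\frac12d^+(x)$. Pokrovskiy notes that under its hypothesis this can be tight for nearly all vertices, so a better vertex-by-vertex estimate is not available. In an Eulerian graph with unequal degrees, even this estimate can fail. We obtain larger constants for both Eulerian and regular graphs.

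\begin{theorem}\label{euler}
Every Eulerian oriented graph $D$ satisfies $e(D^2)\ge\frac{29}{18}e(D)$.
\end{theorem}

\begin{theorem}\label{regular}
Every regular oriented graph $D$ satisfies $e(D^2)\ge\frac{12}{7}e(D)$.
\end{theorem}

The proofs count pairs of two-arc paths with the same ends. Small second neighborhoods force many such pairs. On the other hand, degree balance bounds their number in terms of the out-degrees inside the sets $N^+(x)$. In Section~\ref{reduction} we compare the two counts, which reduces each theorem to an inequality about a single out-neighborhood. These inequalities are proved in Section~\ref{proofs}. The last section gives an application to directed triangles and an equivalent form of Conjecture~\ref{conj}.

\section{Reduction to a local inequality}\label{reduction}
In this section and the next, $D$ is an Eulerian oriented graph without isolated vertices. For $y,y'\in V(D)$, not necessarily distinct, let $c^\pm(y,y')=|N^\pm(y)\cap N^\pm(y')|$, and put
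\[
S^\pm=\sum_{y,y'\in V(D)}\frac{c^\pm(y,y')^2}{d(y)d(y')}.
\]
Reversing every arc exchanges $S^+$ and $S^-$ and preserves the degrees, $e(D)$ and $e(D^2)$. We may therefore assume throughout that
\begin{equation}\label{wlog}
S^-\le S^+.
\end{equation}

For an arc $(x,y)$, define
\[
\xi_{xy}=\frac{|N^+(y)\cap N^+(x)|}{d(x)},\qquad
\alpha_{xy}=\frac{|N^+(y)\setminus N^+(x)|}{d(x)},
\]
so that $\alpha_{xy}+\xi_{xy}=d(y)/d(x)>0$. We write $\E_x$ for the average over $y\in N^+(x)$, and we drop the subscripts on the quantities being averaged. We also write $a_+=\max\{a,0\}$.

Let $\eta_x=d^{++}(x)/d(x)$. As $D$ is oriented, $N^+(y)\setminus N^+(x)\subseteq N^{++}(x)$ for each arc $(x,y)$, and so
\begin{equation}\label{cap}
\alpha_{xy}\le\eta_x.
\end{equation}
Some arc enters $N^+(x)$, so by degree balance some arc leaves it. Hence $\eta_x>0$.

\subsection{Pairs of paths with common ends}
Give each path $x\to y\to z$ the weight $1/d(y)$, and let
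\[
r_{xz}=\sum_{y\in N^+(x)\cap N^-(z)}\frac1{d(y)}
\]
be the total weight of the two-arc paths from $x$ to $z$. We first bound the second moment of $r$ from above.

\begin{lemma}\label{moment}
We have
\[
\sum_{x,z\in V(D)}r_{xz}^2\le\sum_{x\in V(D)}d(x)\,\E_x\!\left[\alpha+\frac{\xi(2\xi-1)}{\alpha+\xi}\right].
\]
\end{lemma}
\begin{proof}
Expand the squares and group the terms by the two middle vertices. By the AM--GM inequality and \eqref{wlog},
\[
\sum_{x,z}r_{xz}^2=\sum_{y,y'}\frac{c^-(y,y')c^+(y,y')}{d(y)d(y')}\le\frac{S^-+S^+}2\le S^+.
\]
For fixed $y$ we have $\sum_{y'}c^+(y,y')=\sum_{z\in N^+(y)}d^-(z)=\sum_{z\in N^+(y)}d(z)$. Since $c^+$ is symmetric, this gives
\[
T:=\sum_{(y,z)\in D}\frac{d(z)}{d(y)}=\sum_{y,y'}\frac{c^+(y,y')}{d(y)}
=\sum_{y,y'}c^+(y,y')\,\frac{d(y)+d(y')}{2d(y)d(y')}.
\]
Consequently,
\[
T-S^+=\sum_{y,y'}\frac{c^+(y,y')\bigl(d(y)+d(y')-2c^+(y,y')\bigr)}{2d(y)d(y')}.
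\]
Every term on the right is nonnegative, so we may keep only those in which $y$ and $y'$ are adjacent. Each arc $(x,y)$ accounts for two ordered pairs, and no pair is used twice because $D$ is oriented. Substituting $c^+(x,y)=\xi_{xy}d(x)$ and $d(y)=(\alpha_{xy}+\xi_{xy})d(x)$, we obtain
\[
T-S^+\ge\sum_{(x,y)\in D}\frac{\xi_{xy}(1+\alpha_{xy}-\xi_{xy})}{\alpha_{xy}+\xi_{xy}}.
\]
Finally, $T=\sum_{(x,y)\in D}(\alpha_{xy}+\xi_{xy})$, and
\[
\alpha+\xi-\frac{\xi(1+\alpha-\xi)}{\alpha+\xi}=\alpha+\frac{\xi(2\xi-1)}{\alpha+\xi}.\qedhere
\]
\end{proof}

\subsection{A quantity with nonpositive average}
For each vertex $x$, set
\begin{equation}\label{defF}
p_x=\E_x\!\left[\frac{\alpha}{\alpha+\xi}\right],\qquad
F_x=\E_x[r^2]+\frac{p_x^2}{\eta_x}-\E_x\!\left[\alpha+\frac{\xi(2\xi-1)}{\alpha+\xi}\right].
\end{equation}
Here $\E_x[r^2]$ is the average of $r_{xy}^2$ over $y\in N^+(x)$. Sorting the paths from $x$ by their middle vertex shows that
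\begin{equation}\label{mass}
\sum_{z\in N^{++}(x)}r_{xz}=d(x)p_x,\qquad \E_x[r]=1-p_x.
\end{equation}

\begin{lemma}\label{reduce}
We have $\sum_x d(x)F_x\le0$. In particular, if $\kappa\ge0$ and $c$ are constants such that $\eta_x+\kappa F_x\ge c$ for every vertex $x$, then $e(D^2)\ge(1+c)e(D)$.
\end{lemma}
\begin{proof}
By \eqref{mass} and the Cauchy--Schwarz inequality on $N^{++}(x)$,
\[
\sum_z r_{xz}^2\ge d(x)\E_x[r^2]+\frac{(d(x)p_x)^2}{d^{++}(x)}
=d(x)\left(\E_x[r^2]+\frac{p_x^2}{\eta_x}\right).
\]
Summing over $x$ and applying Lemma~\ref{moment} proves the first assertion. The second follows from
\[
\sum_x d^{++}(x)=\sum_x d(x)\eta_x\ge\sum_x d(x)(\eta_x+\kappa F_x)\ge c\,e(D).\qedhere
\]
\end{proof}

\subsection{Degrees inside an out-neighborhood}
To estimate $F_x$ we need to control the numbers $\xi_{xy}$, which are the normalized out-degrees of the oriented graph induced on $N^+(x)$. Let $g_x\colon[0,1]\to[0,1]$ be the nonincreasing step function that takes these $d(x)$ values on consecutive intervals of length $1/d(x)$. Thus $\E_x[\phi(\xi)]=\int_0^1\phi(g_x(u))\,du$ for every function $\phi$. The next lemma combines the easy direction of Landau's score condition~\cite{landau} with the majorization inequality of Hardy, Littlewood and P\'olya~\cite{hlp}.

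\begin{lemma}\label{major}
Let $x\in V(D)$.
\begin{enumerate}
\item[(a)] For all $u\in[0,1]$, we have $\int_0^u g_x\le u-u^2/2$.
\item[(b)] Let $h\colon[0,1]\to[0,1]$ be nonincreasing, with $\int_0^u g_x\le\int_0^u h$ for all $u\in[0,1]$. Let $\phi$ be convex and Lipschitz on $[0,1]$. If $\phi$ is nondecreasing, or if $\int_0^1g_x=\int_0^1h$, then $\E_x[\phi(\xi)]\le\int_0^1\phi(h(u))\,du$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d=d(x)$. In an oriented graph on $d$ vertices, any $k$ vertices have total out-degree at most $\binom k2+k(d-k)\le kd-k^2/2$. This proves (a) at the points $u=k/d$. Between these points the left side is linear and the right side is concave, so (a) holds everywhere.

For (b), choose a subgradient $\phi'$ of $\phi$, nonnegative if $\phi$ is nondecreasing. Then $\phi(h)-\phi(g_x)\ge\phi'(g_x)(h-g_x)$. The step function $\phi'(g_x)$ is nonincreasing, so it equals its last value plus a nonnegative combination of indicators of initial intervals. Each indicator has nonnegative integral against $h-g_x$. So does the constant term, under either hypothesis.
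\end{proof}

\section{Proofs of Theorems \ref{euler} and \ref{regular}}\label{proofs}
From now on we fix a vertex $x$ and omit it from the notation.

\subsection{Eulerian graphs}
In view of Lemma~\ref{reduce}, Theorem~\ref{euler} is a consequence of the following estimate.

\begin{lemma}\label{localE}
We have $\eta+\frac34F\ge\frac{11}{18}$.
\end{lemma}
\begin{proof}
We rewrite the last term of \eqref{defF} using the identity
\[
\alpha+\frac{\xi(2\xi-1)}{\alpha+\xi}=2\xi+\alpha\,\frac{\alpha-\xi}{\alpha+\xi}-\frac{\xi}{\alpha+\xi}.
\]
The average of $\xi/(\alpha+\xi)$ is $1-p$. The middle term on the right is nonpositive for $\alpha\le\xi$ and increases with $\alpha$ for $\alpha\ge\xi$. By \eqref{cap}, the first two terms therefore add up to at most
\[
\phi(\xi):=2\xi+\eta\,\frac{(\eta-\xi)_+}{\eta+\xi}=2\xi+\eta\left(\frac{2\eta}{\eta+\xi}-1\right)_{\!+}.
\]
The function $\phi$ is convex and its right derivative at $0$ is zero, so it is nondecreasing. Lemma~\ref{major} with $h(u)=1-u$ gives
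\[
\E[\phi(\xi)]\le\int_0^1\phi(u)\,du=1+I,\qquad\text{where }I=\eta\int_0^1\frac{(\eta-u)_+}{\eta+u}\,du.
\]
Also $\E[r^2]\ge(1-p)^2$ by \eqref{mass}. Minimizing a quadratic in $p$, we find
\begin{align*}
F&\ge(1-p)^2+\frac{p^2}\eta+(1-p)-1-I\\
&=1-3p+\frac{1+\eta}\eta\,p^2-I\ \ge\ 1-\frac{9\eta}{4(1+\eta)}-I.
\end{align*}
Hence $\eta+\frac34F-\frac{11}{18}\ge R$, where
\[
R=\eta+\frac5{36}-\frac{27\eta}{16(1+\eta)}-\frac34I.
\]
It remains to show that $R\ge0$. We shall use
\[
\int_0^1\frac{1-u}{1+u}\,du=\int_0^1\frac{2u^2}{1+u}\,du=2\ln2-1=0.3862\ldots<\frac7{18}.
\]

Suppose first that $\eta\le1$. Rescaling the integral gives $I=(2\ln2-1)\eta^2\le\frac7{18}\eta^2$, and so
\begin{align*}
432(1+\eta)R&\ge60-237\eta+306\eta^2-126\eta^3\\
&=14(1-\eta)(3\eta-2)^2+(4-13\eta+12\eta^2).
\end{align*}
The last quadratic has negative discriminant, so $R>0$.

Now suppose that $\eta\ge1$. For $u\in[0,1]$ we have $(1+\eta)(1+u)\le2(\eta+u)$, and hence
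\[
I=\int_0^1\left(\eta-2u+\frac{2u^2}{\eta+u}\right)du\le\eta-1+\frac2{1+\eta}\cdot\frac7{18}.
\]
By the AM--GM inequality,
\[
R\ge\frac{1+\eta}4+\frac{53}{48(1+\eta)}-\frac{151}{144}\ge\sqrt{\frac{53}{48}}-\frac{151}{144}.
\]
This is positive because $144^2\cdot\frac{53}{48}=22896>22801=151^2$.
\end{proof}

\subsection{Regular graphs}
Regularity supplies two more constraints. A small second neighborhood forces every $\xi_{xy}$ to be large, and a large value of $\xi_{xy}$ forces $r_{xy}$ to be small. They lead to the next lemma, which together with Lemma~\ref{reduce} proves Theorem~\ref{regular}.

\begin{lemma}\label{localR}
If $D$ is regular, then $\eta+\frac{12}{13}F\ge\frac57$.
\end{lemma}
\begin{proof}
Let $d$ be the common degree and let $t=\E[\xi]$. Now $\alpha=1-\xi$, so $p=1-t$, $\E[r]=t$ and
\begin{equation}\label{Freg}
F=\frac{p^2}\eta-b,\qquad\text{where }b=1-2t+2\E[\xi^2]-\E[r^2].
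\end{equation}
The numbers $d\xi_{xy}$ and $dr_{xy}$ are the out-degree and in-degree of $y$ inside $N^+(x)$, so $\xi+r\le1$. Put $\theta=\min\{\eta,1\}$. Then $\xi\ge1-\theta$ by \eqref{cap}, while $t\le\frac12$ by Lemma~\ref{major}(a). Thus $\frac12\le p\le\theta$.

We first identify the extreme distribution of $\xi$. As $s$ runs from $0$ to $2\theta-1$, the expression $(1-s)\theta+s^2/2$ moves continuously from $\theta$ to $\frac12$. So we can choose $s$ with
\begin{equation}\label{defs}
0\le s\le2\theta-1,\qquad p=(1-s)\theta+\frac{s^2}2.
\end{equation}
Define
\[
h(u)=\begin{cases}1-u,&0\le u\le s,\\1-\theta,&s<u\le1.\end{cases}
\]
This function is nonincreasing, and $\int_0^1h=1-p=t=\int_0^1g$. Moreover $\int_0^ug\le\int_0^uh$ for every $u$. For $u\le s$ this is Lemma~\ref{major}(a), and for $u\ge s$ it follows from $\int_u^1g\ge(1-u)(1-\theta)=\int_u^1h$.

Next we bound $b$. Let $\nu=1-\theta+s$, so that $t=s^2/2+(1-s)\nu$. Since $r\le1-\xi$,
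\[
r^2=2\nu r-\nu^2+(\nu-r)^2\ge2\nu r-\nu^2+(\xi+\nu-1)_+^2.
\]
The function $\psi(\xi)=2\xi^2-(\xi+\nu-1)_+^2$ has an increasing derivative, so it is convex. By Lemma~\ref{major}(b),
\[
2\E[\xi^2]-\E[r^2]\le\nu^2-2\nu t+\E[\psi(\xi)]\le\nu^2-2\nu t+\int_0^1\psi(h(u))\,du.
\]
For $u\le s$ we have $h(u)+\nu-1=\nu-u\ge0$, and for $u>s$ we have $h(u)+\nu-1=1-2\theta+s\le0$. The right side above is therefore
\[
2\int_0^1h^2+\nu^2-2\nu t-\int_0^s(\nu-u)^2\,du=2\int_0^1h^2-\frac{s^3}3-(1-s)\nu^2.
\]
It follows that
\begin{align*}
b&\le1-2\int_0^1h(1-h)-\frac{s^3}3-(1-s)\nu^2\\
&=1-s^2+\frac{s^3}3-(1-s)\bigl(2\theta(1-\theta)+(1-\theta+s)^2\bigr)\\
&=-s+\frac43s^3+(1-s)(\theta^2+2\theta s).
\end{align*}
From \eqref{defs} and $\theta\le1$ we also get
\[
\frac{p^2}\theta\ge(1-s)^2\theta+s^2-s^3+\frac{s^4}4.
\]
The function $w\mapsto w+\frac{12}{13}p^2/w$ increases on $[1,\infty)$, so replacing $\eta$ by $\theta$ cannot increase its value. Altogether, $\eta+\frac{12}{13}F\ge Q(\theta,s)$, where
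\begin{equation}\label{defQ}
Q(\theta,s)=\theta+\frac{12}{13}\left(s+s^2-\frac73s^3+\frac14s^4-(1-s)\theta(\theta+3s-1)\right).
\end{equation}

By \eqref{defs}, we have $0\le s\le1$ and $\frac{1+s}2\le\theta\le1$. For fixed $s$, the function $Q$ is concave in $\theta$, so only the two endpoints need to be checked. At $\theta=1$,
\begin{align*}
91\left(Q-\tfrac57\right)&=26-168s+336s^2-196s^3+21s^4\\
&=(1-s)(5-14s)^2+3\left(s-\tfrac12\right)^2+\left(\tfrac12-3s^2\right)^2+12s^4\ge0.
\end{align*}
At $\theta=\frac{1+s}2$,
\begin{align*}
364\left(Q-\tfrac57\right)&=6-70s+252s^2-196s^3+84s^4\\
&=5(1-s)(1-6s)^2+(1-5s+7s^2)+s^2(5-16s+84s^2)\ge0,
\end{align*}
since $1-5s+7s^2$ and $5-16s+84s^2$ have negative discriminants. Hence $Q(\theta,s)\ge\frac57$.
\end{proof}

\section{Concluding Remarks}
A different multiplier would gain little in Lemma~\ref{localR}. No constant in place of $\frac{12}{13}$ makes the expression \eqref{defQ} at least $0.72$ at both $(\theta,s)=(1,\frac13)$ and $(\theta,s)=(\frac35,\frac15)$. The loss is caused by the variation of $\xi$. Indeed, suppose that $D$ is regular and that $\xi_{xy}$ has the same value $t$ on all arcs. Then \eqref{Freg} and $\E_x[r^2]\ge t^2$ give $F_x\ge(1-t)^2(1/\eta_x-1)$. By Lemma~\ref{reduce}, the harmonic mean of the $\eta_x$ is at least $1$, so Conjecture~\ref{conj} holds for $D$.

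Conjecture~\ref{conj} would imply the following conjecture of Thomass\'e and Kr\'al' on directed triangles.

\begin{conjecture}[see \cite{sullivan}, Conjecture 6.16]
Every Eulerian oriented graph with $n$ vertices and at least $n^2/3$ arcs contains a directed triangle.
\end{conjecture}

If an oriented graph $D$ has no directed triangle, then $D^2$ contains the reverse of no arc of $D$, so $e(D)+e(D^2)\le n(n-1)$. Theorem~\ref{euler} thus gives the constant $\frac{18}{47}<0.383$ in place of $\frac13$.

\begin{corollary}
Every Eulerian oriented graph with $n$ vertices and more than $\frac{18}{47}n(n-1)$ arcs contains a directed triangle.
\end{corollary}

Finally, one obstacle to an inductive proof of Conjecture~\ref{conj} is that deleting vertices or arcs destroys degree balance. This obstacle can be removed. The inequality below is tight for transitive tournaments apart from a term linear in the number of vertices. Up to such a term, it is a conjecture of Thomass\'e, also recorded in~\cite{sullivan}.

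\begin{proposition}
Conjecture~\ref{conj} holds if and only if every oriented graph $H$ satisfies
\begin{equation}\label{general}
e(H^2)\ge2\sum_{v\in V(H)}\min\{d^+(v),d^-(v)\}.
\end{equation}
\end{proposition}
\begin{proof}
For Eulerian $H$, inequality \eqref{general} is exactly Conjecture~\ref{conj}. So assume the conjecture, and let $H$ be an oriented graph that is not Eulerian. Put $m(v)=\min\{d^+(v),d^-(v)\}$ and $k=e(H)-\sum_vm(v)\ge1$. Choose lists $(u_j)_{j\in\Z_k}$ and $(v_j)_{j\in\Z_k}$ in which each vertex $v$ occurs $d^+(v)-m(v)$ times and $d^-(v)-m(v)$ times, respectively.

Let $M$ be the disjoint union of $k$ copies of $H$, indexed by $\Z_k$, and let $q=|V(M)|$. Form $D$ from five disjoint copies $M_i$ of $M$, where $i\in\Z_5$, by adding all arcs from $M_i$ to $M_{i+1}$ with the following exceptions. For all $j,\ell\in\Z_k$, omit the arc from $u_j$ in copy $\ell$ of $H$ in $M_i$ to $v_j$ in copy $\ell+j$ of $H$ in $M_{i+1}$. These arcs are distinct, since the two copies determine $j$ and $\ell$.

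Every copy of $v$ now has in-degree and out-degree $q+m(v)$. Thus $D$ is an Eulerian oriented graph with $e(D)=5q^2+5k\sum_vm(v)$. An arc of $D^2$ starting in $M_i$ either belongs to $M_i^2$ or ends in $M_{i+1}\cup M_{i+2}$, so $e(D^2)\le10q^2+5k\,e(H^2)$. Hence $e(D^2)\ge2e(D)$ implies \eqref{general}.
\end{proof}

\end{document}
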